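# A short proof of the homogenization theorem for aperiodic fractional obstacle problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Focardi computed the Γ-limit of the fractional $p$-energy when functions must vanish on many small obstacles centred at the points of a Delone set. We give a short, elementary proof of his theorem. The lower bound follows from a cut-off inequality on one ball, whose remainder is integrable over scales. The upper bound follows by taking the maximum of rescaled copies of one test function. The proof uses no joining lemma, relative capacities or capacitary potentials, and no Hardy, Poincaré or Sobolev inequality.

## 1. The theorem

Let $n\ge1$, $0<s<1$, $1\le p<\infty$ and $sp<n$. Let $K$ be a measurable kernel such that, for some $\alpha\ge 1$,
$$
K(tz)=t^{-n-sp}K(z)\quad(t>0),\qquad \alpha^{-1}|z|^{-n-sp}\le K(z)\le\alpha|z|^{-n-sp}.
$$
The main case is $K(z)=|z|^{-n-sp}$. The letter $C$ denotes constants depending only on $n,s,p,\alpha$. Put
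$$
E(v;G)=\iint_G|v(x)-v(y)|^pK(x-y)\,dx\,dy,\qquad [v]_A=E(v;A\times A)^{1/p},\qquad [v]=[v]_{\mathbb R^n}.
$$
Thus $W^{s,p}(A)=\{v\in L^p(A):[v]_A<\infty\}$.

Call $\xi\in W^{s,p}(\mathbb R^n)$ *admissible* for a set $S$ if $\xi\ge1$ a.e. on an open set containing $S$. Define
$$
\operatorname{cap}(S)=\inf\{[\xi]^p:\ \xi\text{ admissible for }S\}.
$$
By truncation one may require $0\le\xi\le1$. By scaling, $\operatorname{cap}(a+\lambda S)=\lambda^{n-sp}\operatorname{cap}(S)$. "Quasi everywhere" (q.e.) means outside a set of zero capacity, a notion independent of $K$. The precise representative $\tilde v(x)$ is the limit of the averages of $v$ over $B_r(x)$ as $r\to0$.

**Theorem 1.** *Let $U\subset\mathbb R^n$ be a bounded open Lipschitz set and $T\subset\mathbb R^n$ any bounded set. Let $0<r_j\to0$, and let $\Lambda_j\subset\mathbb R^n$ be sets whose distinct points are at distance at least $2r_j$. Suppose that, for some $b\in L^1(U)$,*
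$$
r_j^n\sum_{a\in\Lambda_j}\varphi(a)\longrightarrow\int_U\varphi\,b\,dx\qquad\text{for all }\varphi\in C_c(U).\tag{1}
$$
*Set $\lambda_j=r_j^{n/(n-sp)}$ and $T_j=\bigcup_{a\in\Lambda_j}(a+\lambda_jT)$. Then the functionals*
$$
F_j(u)=\begin{cases}[u]_U^p&\text{if }u\in W^{s,p}(U)\text{ and }\tilde u=0\text{ q.e. on }T_j\cap U,\\ +\infty&\text{otherwise}\end{cases}
$$
*Γ-converge in $L^p(U)$ to*
$$
F(u)=[u]_U^p+\operatorname{cap}(T)\int_U|u|^p\,b\,dx,
$$
*which is $+\infty$ outside $W^{s,p}(U)$.*

**This contains Focardi's main theorem** [8, Theorem 3.3]. There $1<sp<n$, and $\Lambda_j$ is a $2r_j$-separated Delone set with covering radius $R_j=O(r_j)$. Let $I_j$ be the set of points of $\Lambda_j$ whose Voronoi cell lies in $U$. The hypotheses of [8] are
$$
r_j^n\,\#I_j\to\theta\in(0,\infty),\qquad \frac1{\#I_j}\sum_{a\in I_j}\varphi(a)\to\int_U\varphi\,\beta\,dx\quad\text{for all }\varphi\in C_b(U).
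$$
The cell of $a$ lies in $\overline B_{R_j}(a)$, and $R_j\to0$. So for $\varphi\in C_c(U)$ we have $\Lambda_j\cap\operatorname{supp}\varphi\subset I_j$ for large $j$, and (1) holds with $b=\theta\beta$.

Theorem 1 also contains the anisotropic version [8, Theorem 3.13]. Applied to each realization, it gives the result for random Delone sets [8, Theorem 4.6].

## 2. Earlier proofs and what is new

The capacitary term is the fractional analogue of the "strange term" of Cioranescu and Murat [3]. For $p=2$ and obstacles on a lattice, it was obtained by Caffarelli and Mellet [2], and then by Focardi [7], through extension to a local problem in one more dimension.

The general theorem is due to Focardi [8]. His proof has three main parts.

1. Two relative capacities are shown to converge to $\operatorname{cap}(T)$, using comparison of capacitary potentials and rearrangement (Lemmas 2.11–2.12).
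2. A nonlocal version of the Ansini–Braides joining lemma [1] modifies a sequence so that it is constant on annuli around the obstacles (Lemmas 3.8–3.9).
3. A recovery sequence is defined piecewise, and six groups of interactions are estimated with Hardy's inequality and lattice sums (Proposition 3.11).

Later work treats vector-valued problems [9], random obstacles that may cluster [5], and the simultaneous limit $s\to1$ [10]. The 2026 papers [5, 10] still rely on the joining lemma and both relative capacities. Palatucci [12] gives a different intrinsic approach for $p=2$, periodic holes and the global Dirichlet form. I know of no earlier proof of the full theorem that avoids the three parts above.

**The contribution of this paper is the proof.** It replaces those three parts by two observations.

* *Lower bound.* On one ball, the capacitary term is bounded by the energy, with constant exactly $1$, plus a remainder with a nonsingular kernel (Lemma 3). By Tonelli's theorem, the total remainder is small for a suitable common radius of the balls. Nothing has to be glued together.
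* *Upper bound.* For $w=\max_a\xi_a$ one has $|w(x)-w(y)|^p\le\sum_a|\xi_a(x)-\xi_a(y)|^p$. So no interaction between different obstacles has to be estimated. The $\xi_a$ need not have compact support, and obstacles meeting $\partial U$ need no separate construction.

Several ingredients are classical. Cutting off $c-v$ to test a capacity is Maz'ya's argument for the capacitary Poincaré inequality [11, §14.1]. Choosing a good scale by averaging is De Giorgi's principle, which also underlies [1, 8]. The maximum comes from the usual proof that capacity is subadditive. Multiplicative correctors go back to [3], and the splitting into short and long interactions is taken from [8].

Besides basic measure theory, the proof of Theorem 1 uses three standard facts. All three are also used as background in [8].

* **(F1)** If $w\in W^{s,p}(\mathbb R^n)$ and $\tilde w\ge1$ q.e. on $S$, then $\operatorname{cap}(S)\le[w]^p$. This says that the two usual definitions of capacity agree. A proof is included in the Appendix.
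* **(F2)** Restrictions of functions in $C_c^\infty(\mathbb R^n)$ are dense in $W^{s,p}(U)$ [6, Theorems 2.4 and 5.4].
* **(F3)** The upper Γ-limit $F''(u)=\inf\{\limsup_jF_j(u_j):u_j\to u\text{ in }L^p(U)\}$ is lower semicontinuous, and the infimum is attained [4, Chapters 6 and 8].

## 3. Preliminaries

We will use repeatedly that $\lambda_j^{n-sp}=r_j^n$ and $\lambda_j/r_j\to0$.

For $\delta>0$, split $U\times U$ into
$$
N_\delta=\{(x,y)\in U\times U:|x-y|<\delta\},\qquad N_\delta^c=(U\times U)\setminus N_\delta .
$$
The kernel is bounded on $N_\delta^c$, so $E(\,\cdot\,;N_\delta^c)^{1/p}$ is a bounded seminorm on $L^p(U)$. Hence
$$
u_j\to u\text{ in }L^p(U)\quad\Longrightarrow\quad E(u_j;N_\delta^c)\to E(u;N_\delta^c).\tag{2}
$$

Next let
$$
\Lambda_j^-=\{a\in\Lambda_j:B_{r_j}(a)\subset U\},\qquad \Lambda_j^+=\{a\in\Lambda_j:B_{r_j}(a)\cap U\ne\emptyset\}.
$$
The balls $B_{r_j}(a)$ are disjoint and $U$ is bounded, so $\sup_j r_j^n\,\#\Lambda_j^+<\infty$.

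**Lemma 2 (Riemann sums).** *The function $b$ is nonnegative and bounded. Moreover:*

*(a) If $\tau r_j\le\rho_j\le r_j$ for a fixed $\tau>0$, and $f_j\to f$ in $L^1(U)$, then*
$$
\sum_{a\in\Lambda_j^-}\frac{r_j^n}{|B_{\rho_j}|}\int_{B_{\rho_j}(a)}f_j\,dx\longrightarrow\int_Uf\,b\,dx .
$$
*(b) For every $\varphi\in C_c(\mathbb R^n)$, we have $r_j^n\sum_{a\in\Lambda_j^+}\varphi(a)\to\int_U\varphi\,b\,dx$.*

*Proof.* Take $\rho_j$ as in (a), and put
$$
g_j^\pm=\frac{r_j^n}{|B_{\rho_j}|}\sum_{a\in\Lambda_j^\pm}\mathbf 1_{B_{\rho_j}(a)}.
$$
Then $0\le g_j^\pm\le\tau^{-n}/|B_1|$. For $\varphi\in C_c(\mathbb R^n)$, uniform continuity gives
$$
\int g_j^\pm\varphi\,dx-r_j^n\sum_{a\in\Lambda_j^\pm}\varphi(a)\to0.\tag{3}
$$
If the support of $\varphi$ avoids $\partial U$, then (3) and (1), applied to $\varphi\mathbf 1_U$, give $\int g_j^\pm\varphi\to\int_U\varphi b$. Such $\varphi$ are dense in $L^1(\mathbb R^n)$, because $|\partial U|=0$. Hence $b$ satisfies the same bounds as $g_j^\pm$, and $g_j^\pm\to b\mathbf 1_U$ weakly-$*$ in $L^\infty(\mathbb R^n)$. This gives (a) and, by (3), also (b). ∎

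## 4. The lower bound

**Lemma 3.** *Let $B=B_\rho(a)$ and $S\subset B_{\rho/2}(a)$. If $v\in W^{s,p}(B)$ and $\tilde v=0$ q.e. on $S$, then*
$$
\Big(\frac{\operatorname{cap}(S)}{|B|}\int_B|v|^p\,dx\Big)^{1/p}\le[v]_B+C\Big(\rho^{-n-sp}\iint_{B\times B}|v(x)-v(y)|^p\,dx\,dy\Big)^{1/p}.
$$

*Proof.* Let $\eta(x)=\min\{1,2\operatorname{dist}(x,\mathbb R^n\setminus B)/\rho\}$. For $f\in W^{s,p}(B)$, extended by zero,
$$
|(\eta f)(x)-(\eta f)(y)|\le\mathbf 1_{B\times B}(x,y)\,|f(x)-f(y)|+|\eta(x)-\eta(y)|\,\big(|f(x)|+|f(y)|\big).
$$
This is the product rule if $x,y\in B$. Otherwise it holds because $\eta$ vanishes at one of the two points. We also have $|\eta(x)-\eta(y)|\le\min\{1,2|x-y|/\rho\}$ and, since $0<s<1$,
$$
\int_{\mathbb R^n}\min\{1,2|h|/\rho\}^pK(h)\,dh\le C\rho^{-sp}.
$$
Minkowski's inequality therefore gives
$$
[\eta f]\le[f]_B+C\rho^{-s}\|f\|_{L^p(B)}.\tag{4}
$$

Take $f=c-v$ on $B$, with $c\in\mathbb R$. As $\eta=1$ on $B_{\rho/2}(a)$, the precise representative of $\eta f$ equals $c$ q.e. on $S$. By (F1), applied to $\eta f/c$ when $c\neq0$,
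$$
|c|\operatorname{cap}(S)^{1/p}\le[v]_B+C\rho^{-s}\|v-c\|_{L^p(B)}\qquad\text{for every }c\in\mathbb R.
$$
Put $c=v(y)$ and take the norm of both sides in $L^p(B,dy/|B|)$. ∎

**Proof that $\liminf_jF_j(u_j)\ge F(u)$ whenever $u_j\to u$ in $L^p(U)$.** We may assume that the lower limit is finite. Passing to a subsequence that attains it, we may assume $F_j(u_j)\le L<\infty$ for all $j$. Define
$$
D_j(\rho)=\rho^{-n-sp}\iint_{N_{2\rho}}|u_j(x)-u_j(y)|^p\,dx\,dy .
$$
By Tonelli's theorem,
$$
\int_0^\infty D_j(\rho)\,\frac{d\rho}\rho=\frac{2^{n+sp}}{n+sp}\iint_{U\times U}\frac{|u_j(x)-u_j(y)|^p}{|x-y|^{n+sp}}\,dx\,dy\le CL .
$$
Fix $\tau\in(0,1)$. The interval $[\tau r_j,r_j]$ has measure $|\log\tau|$ with respect to $d\rho/\rho$. It therefore contains a radius $\rho_j$ with
$$
D_j(\rho_j)\le CL/|\log\tau| .
$$

Fix $\delta>0$. For large $j$ we have $\lambda_jT\subset B_{\rho_j/2}(0)$ and $2\rho_j<\delta$. For each $a\in\Lambda_j^-$, apply Lemma 3 to $u_j$ with $B=B_{\rho_j}(a)$ and $S=a+\lambda_jT$. Here $\operatorname{cap}(S)=r_j^n\operatorname{cap}(T)$. The sets $B\times B$ are disjoint and lie in $N_{2\rho_j}\subset N_\delta$. Taking the $\ell^p$ norm over $a$ gives
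$$
\Big(\operatorname{cap}(T)\sum_{a\in\Lambda_j^-}\frac{r_j^n}{|B_{\rho_j}|}\int_{B_{\rho_j}(a)}|u_j|^p\,dx\Big)^{1/p}\le E(u_j;N_\delta)^{1/p}+C\Big(\frac L{|\log\tau|}\Big)^{1/p}.
$$
Let $j\to\infty$, using Lemma 2(a) with $f_j=|u_j|^p$, and then let $\tau\to0$. We obtain
$$
\operatorname{cap}(T)\int_U|u|^pb\,dx\le\liminf_jE(u_j;N_\delta).
$$
Together with (2), this yields
$$
\liminf_jF_j(u_j)\ge E(u;N_\delta^c)+\operatorname{cap}(T)\int_U|u|^pb\,dx .
$$
As $\delta\downarrow0$, the right side increases to $F(u)$. ∎

## 5. The upper bound

It remains to show that $F''\le F$ on $W^{s,p}(U)$. Since $b$ is bounded, $F$ is continuous on that space. By (F2) and (F3), it suffices to consider $u\in C_c^\infty(\mathbb R^n)$.

Let $\xi$ be admissible for $T$, with $0\le\xi\le1$. Define
$$
\xi_{j,a}(x)=\xi\Big(\frac{x-a}{\lambda_j}\Big),\qquad w_j=\max_{a\in\Lambda_j^+}\xi_{j,a},\qquad u_j=(1-w_j)\,u,
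$$
where an empty maximum is $0$.

For large $j$ we have $\lambda_jT\subset B_{r_j}(0)$, so every obstacle meeting $U$ has its centre in $\Lambda_j^+$. Thus $u_j=0$ a.e. on an open set containing $T_j\cap U$, and so $\tilde u_j=0$ on $T_j\cap U$. Also $u_j\to u$ in $L^p(U)$, because
$$
\|w_j\|_{L^p}^p\le\#\Lambda_j^+\,\lambda_j^n\,\|\xi\|_{L^p}^p=O\big((\lambda_j/r_j)^n\big)\to0 .
$$

For the energy, use
$$
u_j(x)-u_j(y)=(1-w_j(y))\,(u(x)-u(y))-u(x)\,(w_j(x)-w_j(y))
$$
and
$$
|w_j(x)-w_j(y)|^p\le\max_{a\in\Lambda_j^+}|\xi_{j,a}(x)-\xi_{j,a}(y)|^p\le\sum_{a\in\Lambda_j^+}|\xi_{j,a}(x)-\xi_{j,a}(y)|^p .
$$
For fixed $\delta>0$, Minkowski's inequality gives
$$
E(u_j;N_\delta)^{1/p}\le E(u;N_\delta)^{1/p}+Q_j^{1/p},\tag{5}
$$
where
$$
Q_j=\sum_{a\in\Lambda_j^+}\iint_{N_\delta}|u(x)|^p\,|\xi_{j,a}(x)-\xi_{j,a}(y)|^pK(x-y)\,dx\,dy .
$$
Enlarge the domain of integration to $\mathbb R^n\times\mathbb R^n$ and rescale each term. As $\lambda_j^{n-sp}=r_j^n$,
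$$
Q_j\le\iint_{\mathbb R^n\times\mathbb R^n}\Big(r_j^n\sum_{a\in\Lambda_j^+}|u(a+\lambda_jx)|^p\Big)|\xi(x)-\xi(y)|^pK(x-y)\,dx\,dy .
$$
The expression in parentheses is bounded uniformly in $j$ and $x$. For each $x$ it tends to $m:=\int_U|u|^pb\,dx$, by Lemma 2(b) and the uniform continuity of $|u|^p$. By dominated convergence, $\limsup_jQ_j\le m[\xi]^p$.

In particular $u_j\in W^{s,p}(U)$, and (2) and (5) give
$$
F''(u)\le\limsup_jF_j(u_j)\le E(u;N_\delta^c)+\Big(E(u;N_\delta)^{1/p}+m^{1/p}[\xi]\Big)^p .
$$
As $\delta\to0$ we have $E(u;N_\delta)\to0$, so $F''(u)\le[u]_U^p+m[\xi]^p$. Taking the infimum over $\xi$ gives $F''(u)\le F(u)$. **This completes the proof of Theorem 1.** ∎

## 6. A complement: obstacles of varying shape

This section is not needed for Theorem 1. It shows that the same argument gives the deterministic content of the theorem on random sizes and shapes [8, Theorem 4.1]. In that setting, the ergodic theorem supplies the convergence hypothesis below almost surely.

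Here, and only here, we use the fractional Sobolev inequality [6, Theorem 6.5]:
$$
\|\zeta\|_{L^q}\le C[\zeta]\qquad\text{for }\zeta\in W^{s,p}(\mathbb R^n),\quad q=\frac{np}{n-sp}.
$$

**Proposition 4.** *Let $U$ be as above, let $r_j\to0$, and let $\Lambda_j$ be $2r_j$-separated. For $a\in\Lambda_j$ let $S_{j,a}\subset B_{\sigma_j}(a)$, where $\sigma_j=o(r_j)$. Suppose that $c_{j,a}:=\operatorname{cap}(S_{j,a})\le\gamma r_j^n$ for a fixed $\gamma$, and that, for some $b\in L^1(U)$,*
$$
\sum_{a\in\Lambda_j}c_{j,a}\,\varphi(a)\to\int_U\varphi\,b\,dx\qquad\text{for all }\varphi\in C_c(U).
$$
*Define $F_j$ using $T_j=\bigcup_aS_{j,a}$. Then $F_j$ Γ-converges in $L^p(U)$ to $[u]_U^p+\int_U|u|^pb\,dx$.*

*Proof.* Lemma 2 holds, with the same proof, for the weights $c_{j,a}$ in place of $r_j^n$. The constant in Lemma 3 does not depend on $S$. So Section 4 gives the lower bound, with $c_{j,a}$ in place of $r_j^n\operatorname{cap}(T)$.

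For the upper bound, fix $t\in(0,1)$ and keep $\lambda_j=r_j^{n/(n-sp)}$. For $a\in\Lambda_j^+$ choose $\zeta$ admissible for $S_{j,a}$, with $0\le\zeta\le1$ and $[\zeta]^p\le c_{j,a}+r_j^{n+1}$. Let $\eta$ be the cut-off of Lemma 3 for $B_{r_j}(a)$, and put
$$
\xi_{j,a}=\eta f,\qquad f=\frac{(\zeta-t)_+}{1-t}.
$$
For large $j$, this equals $1$ a.e. near $S_{j,a}$. By the Chebyshev and Sobolev inequalities,
$$
\|f\|_{L^p}^p\le|\{\zeta>t\}|\le Ct^{-q}[\zeta]^q=O(\lambda_j^n).
$$
Since $r_j^{-sp}\lambda_j^n=r_j^n(\lambda_j/r_j)^{sp}$, inequality (4) gives
$$
[\xi_{j,a}]^p\le(1-t)^{-p}c_{j,a}+o(r_j^n).
$$
Both estimates are uniform in $a$.

For $u\in C_c^\infty(\mathbb R^n)$, define $w_j$ and $u_j$ as in Section 5. Again $u_j$ satisfies the constraint, $u_j\to u$, and (5) holds. If $r_j<\delta$, the $a$-th integrand in $Q_j$ vanishes unless $|x-a|<2\delta$. Let $\omega$ be a modulus of continuity of $|u|^p$. Then
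$$
\limsup_jQ_j\le\limsup_j\sum_{a\in\Lambda_j^+}\big(|u(a)|^p+\omega(2\delta)\big)[\xi_{j,a}]^p\le(1-t)^{-p}\Big(\int_U|u|^pb\,dx+O(\omega(2\delta))\Big).
$$
Conclude as in Section 5, letting $\delta\to0$ and then $t\to0$. ∎

## Appendix: proof of the standard fact (F1)

Suppose $\tilde w\ge1$ on $S\setminus Z$, where $\operatorname{cap}(Z)=0$. Let $w_k(x)$ be the average of $w$ over $B_{\varepsilon_k}(x)$, with $\varepsilon_k\downarrow0$. Each $w_k$ is continuous, and $w_k\to w$ in $W^{s,p}(\mathbb R^n)$ by continuity of translations. Choose the radii so that $\sum_k\|w_{k+1}-w_k\|_{W^{s,p}}<\infty$.

The functions
$$
f_l=|w_l|+\sum_{k\ge l}|w_{k+1}-w_k|
$$
are lower semicontinuous, belong to $W^{s,p}(\mathbb R^n)$, and satisfy $\limsup_l[f_l]\le[w]$. Since $f_l\ge w_k$ for all $k\ge l$, we have $f_l\ge1$ on $S\setminus Z$.

Given $\varepsilon>0$, take $h\ge0$ admissible for $Z$ with $[h]<\varepsilon$. The set $\{(1+\varepsilon)f_l>1\}$ is open and contains $S\setminus Z$. Hence $(1+\varepsilon)f_l+h$ is admissible for $S$, and
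$$
\operatorname{cap}(S)^{1/p}\le(1+\varepsilon)[f_l]+\varepsilon .
$$
Let $l\to\infty$ and then $\varepsilon\to0$. ∎

## References

1. N. Ansini, A. Braides, *Asymptotic analysis of periodically-perforated nonlinear media*, J. Math. Pures Appl. 81 (2002), 439–451.
2. L. Caffarelli, A. Mellet, *Random homogenization of fractional obstacle problems*, Netw. Heterog. Media 3 (2008), 523–554.
3. D. Cioranescu, F. Murat, *Un terme étrange venu d'ailleurs, I, II*, Collège de France Seminar, vols. II and III, Res. Notes in Math. 60 and 70, Pitman, 1982–1983.
4. G. Dal Maso, *An Introduction to Γ-convergence*, Birkhäuser, 1993.
5. F. Deangelis, M. Focardi, C. I. Zeppieri, *Stochastic homogenization of fractional obstacle problems*, arXiv:2604.09896 (2026).
6. E. Di Nezza, G. Palatucci, E. Valdinoci, *Hitchhiker's guide to the fractional Sobolev spaces*, Bull. Sci. Math. 136 (2012), 521–573.
7. M. Focardi, *Homogenization of random fractional obstacle problems via Γ-convergence*, Comm. Partial Differential Equations 34 (2009), 1607–1631.
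8. M. Focardi, *Aperiodic fractional obstacle problems*, Adv. Math. 225 (2010), 3502–3544; arXiv:0909.5042. Statement numbers refer to the arXiv version.
9. M. Focardi, *Vector-valued obstacle problems for non-local energies*, Discrete Contin. Dyn. Syst. Ser. B 17 (2012), 487–507.
10. M. Focardi, *The Bourgain, Brezis, Mironescu localization for deterministic obstacle problems*, arXiv:2610.25515 (2026).
11. V. Maz'ya, *Sobolev Spaces with Applications to Elliptic Partial Differential Equations*, 2nd ed., Springer, 2011.
12. G. Palatucci, *Capacitary screening for global fractional energies in periodically perforated media*, preprint (2026), cvgmt.sns.it/paper/7839.
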